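\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\newcommand{\one}{\mathbf 1}
\newcommand{\sD}{\mathsf D}
\newcommand{\bPi}{\overline\Pi}

\begin{document}

\title[Dip-ramp-plateau in the three symmetry classes]{Covariance identities and dip-ramp-plateau for the Laguerre ensembles in all three symmetry classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forrester expressed the structure function of the Laguerre unitary ensemble as an integral of the Jacobi unitary ensemble density, and left open the same problem for the covariance of $\sum_j e^{z_1\lambda_j}$ and $\sum_j e^{z_2\lambda_j}$. We show that this covariance is a single integral of the Jacobi kernel, for all admissible complex $z_1,z_2$. We also give an exact formula for the Laguerre orthogonal and symplectic ensembles. For all three ensembles we then prove the large $N$ form of the covariance, at finite temperature, from the start of the ramp up to any fixed multiple of the Heisenberg time. When the Laguerre parameter is fixed, the limiting structure functions are elementary and have no ramp-plateau transition. The method also gives the ramp and plateau of the Gaussian orthogonal and symplectic ensembles.
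\end{abstract}

\maketitle

\section{Introduction}\label{S1}

A spectrum $\{\lambda_j\}_{j=1}^N$ can be tested for quantum chaos, without unfolding, by means of the sum $Z(z)=\sum_j e^{z\lambda_j}$. For chaotic spectra the average of $|Z(-\Gamma+ik)|^2$, as a function of the time $k$ at inverse temperature $\Gamma$, first dips, then climbs a ramp, and finally settles on a plateau \cite{C+17}. The dip is due to the mean of $Z$. The ramp and plateau are due to the covariance
\[
C_N^{(\beta)}(z_1,z_2)=\mathbb E\,Z(z_1)Z(z_2)-\mathbb E\,Z(z_1)\,\mathbb E\,Z(z_2).
\]
Its special case $S_N^{(\beta)}(k)=C_N^{(\beta)}(ik,-ik)$ is the structure function.

We take the average over the Laguerre orthogonal, unitary and symplectic ensembles (LOE, LUE, LSE), which serve as models for supersymmetric SYK Hamiltonians \cite{HL18}. Their eigenvalue densities on $\mathbb R_+^N$ are proportional to $\prod_l w_\beta(\lambda_l)\prod_{j<l}|\lambda_l-\lambda_j|^\beta$, with $\beta=1,2,4$ and
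\begin{equation}\label{w}
w_1(x)=x^{(a-1)/2}e^{-x/2},\qquad w_2(x)=x^ae^{-x},\qquad w_4(x)=x^{a+1}e^{-x}\qquad(a>-1).
\end{equation}
Throughout, $n=N$ for $\beta=1,2$ and $n=2N$ for $\beta=4$.

For the Gaussian unitary ensemble (GUE), Br\'ezin and Hikami \cite{BH97} wrote the structure function as an integral of the LUE density. Okuyama \cite{Ok19} and Forrester \cite{Fo21a} extended this to the covariance. Forrester \cite[Theorem 1.1]{Fo21b} then found that
\begin{equation}\label{F}
S_N^{(2)}(k)=\int_{1/(1+k^2)}^1u^a\,\mathcal K_N(u,u)\,du,
\end{equation}
where, in terms of the Jacobi polynomials,
\[
\mathcal K_N(u,v)=\sum_{j=0}^{N-1}(2j+a+1)P_j^{(0,a)}(2u-1)P_j^{(0,a)}(2v-1).
\]
Thus $(uv)^{a/2}\mathcal K_N(u,v)$ is the correlation kernel of the Jacobi unitary ensemble with weight $u^a$ on $(0,1)$. For general $z_1,z_2$ the method of \cite{Fo21b} leads to a second order partial differential equation, and the reduction of the covariance is left open in \cite[\S3.2]{Fo21b}. Our first result supplies it.

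\begin{theorem}\label{T1}
Define
\[
H_N(z_1,z_2)=(z_1-z_2)\,\frac{\big((1+z_1)(1+z_2)\big)^{N-1}}{\big((1-z_1)(1-z_2)\big)^{N+a+1}}\;\mathcal K_N\Big(\frac1{1-z_1^2},\frac1{1-z_2^2}\Big),
\]
the singularities at $z_i=-1$ being removable. If $z_1$, $z_2$ and $z_1+z_2$ have real part less than $1$, then, integrating along the line segment,
\begin{equation}\label{main}
C_N^{(2)}(z_1,z_2)=\int_0^{z_2}H_N(z_1+z_2-s,s)\,ds .
\end{equation}
\end{theorem}

Taking $z_1=-z_2=ik$ and substituting $u=1/(1-s^2)$ recovers (\ref{F}).

For $\beta=1,4$ the covariance is a multiple of (\ref{main}) plus explicit corrections. To state them, let $M(z)$ be the symmetric matrix with entries
\begin{equation}\label{M}
M_{jl}(z)=\Big(\frac{j!\,\Gamma(l+a+1)}{l!\,\Gamma(j+a+1)}\Big)^{1/2}\frac{(-z)^{l-j}(1+z)^j}{(1-z)^{l+a+1}}\,P_j^{(l-j,a)}\Big(\frac{1+z^2}{1-z^2}\Big),\qquad 0\le j\le l .
\end{equation}
Let $P$ be the projection onto the indices $0,\dots,n-1$, let $Q=1-P$, and put
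\[
(\Pi,p,q,\sigma)=\begin{cases}(P,\,n-1,\,n,\,+1),&\beta=1,\\ (Q,\,n,\,n-1,\,-1),&\beta=4,\end{cases}
\qquad c_j=\sqrt{j(j+a)},\qquad \kappa=\frac{\sigma c_n}2 .
\]
Write $\bPi=1-\Pi$. Let $R=\bPi R\bPi$ be the antisymmetric matrix whose nonzero entries above the diagonal are
\begin{equation}\label{r}
r_{ij}=2\,\frac{c_{i+2}c_{i+4}\cdots c_{j-1}}{c_{i+1}c_{i+3}\cdots c_j}\qquad(j-i\text{ odd}),
\end{equation}
placed at those indices $i<j$ in the range of $\bPi$ for which $i\equiv n \pmod 2$. Finally set
\begin{gather*}
\mu(z)=(M(z)R)_{pq},\\
U(z_1,z_2)=(M(z_1)\Pi M(z_2)R)_{pq},\qquad V(z_1,z_2)=(M(z_1)RM(z_2))_{pq}.
\end{gather*}

\begin{theorem}\label{T2}
Let $\beta=1$ or $4$, let $N\ge1$, and let $\re z_1,\re z_2\le0$. With
\[
E(z_1,z_2)=(z_1+2z_2)U(z_1,z_2)-z_1(1-2\sigma z_2)V(z_1,z_2),
\]
we have
\[
\beta C_N^{(\beta)}(z_1,z_2)=2C_n^{(2)}(z_1,z_2)-\kappa\mu(z_1+z_2)-\kappa^2\mu(z_1)\mu(z_2)+\kappa\,\frac{E(z_1,z_2)+E(z_2,z_1)}{z_1+z_2}.
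\]
For $z_1+z_2=0$ the last term is read as a limit.
\end{theorem}

We turn to large $N$. The usual prediction is obtained by averaging the bulk form factor over the spectrum. In our normalisation the bulk form factors \cite{Me04} are $s_2(\tau)=\min(\tau,1)$ and
\[
s_1(\tau)=2s_2(\tau)-\tau\log\frac{2\tau+1}{\max(1,2\tau-1)},\qquad
s_4(\tau)=s_2(\tau)-\frac\tau2\log\frac{|2\tau-1|}{\max(1,2\tau-1)}.
\]
This recipe appears in \cite{BH97} and \cite[Appendix]{Fo21b}. It is widely used in the physics literature, including at finite temperature and for $\beta=1,4$; see e.g.~\cite{OS23,DEHR25,Sa26}, and \cite{Li18} for an earlier approximate treatment of the LOE and LSE. It does not follow from bulk universality, because the test function oscillates on the scale of the level spacing across the whole spectrum. Cipolloni, Erd\H os and Schr\"oder \cite{CES23} make this point, and note that rigorous results lag behind the prediction even for the Gaussian orthogonal ensemble. Their own theorem for Wigner matrices reaches, in the present units, $Nk\ll N^{5/11}$. We prove the prediction up to the Heisenberg scale, where $k$ is of order one.

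\begin{theorem}\label{T3}
Let $\beta\in\{1,2,4\}$ and $N\to\infty$, with $a\ge a_0>-1$ and $a/n\to\alpha\in[0,\infty)$. Put
\[
\rho(y)=\frac{\sqrt{(y_+-y)(y-y_-)}}{2\pi y},\qquad y_\pm=(\sqrt{1+\alpha}\pm1)^2 .
\]
Fix $\gamma_1,\gamma_2$ with nonnegative real parts, and let $\gamma=\gamma_1+\gamma_2$. If $k=k_N>0$ is bounded and $Nk\to\infty$, then
\begin{equation}\label{lim}
C_N^{(\beta)}\Big(ik-\frac{\gamma_1}n,-ik-\frac{\gamma_2}n\Big)=N\int_{y_-}^{y_+}e^{-\gamma y}\rho(y)\,s_\beta\Big(\frac k{2\pi\rho(y)}\Big)\,dy+o(Nk).
\end{equation}
\end{theorem}

\begin{corollary}\label{C1}
For fixed $a$ and $k>0$ the limit $S_\infty^{(\beta)}(k)=\lim_{N\to\infty}S_N^{(\beta)}(k)/N$ exists, and
\begin{align*}
S_\infty^{(1)}(k)&=\frac4\pi\arctan k-\frac{2k^2}{\pi(1+4k^2)}\Big(\pi+2\arctan k-2k\log(1+k^{-2})\Big),\\
S_\infty^{(4)}(k)&=\frac12S_\infty^{(1)}(k)+\frac{2k^2}{1+4k^2}.
\end{align*}
\end{corollary}

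\begin{remark}
1.~Like $S_\infty^{(2)}(k)=\frac2\pi\arctan k$, found in \cite{Fo21b}, both functions are real analytic for $k>0$ and tend to $1$. So for fixed $a$ there is no ramp-plateau transition in any of the three classes, and the logarithmic peak of $s_4$ leaves no singularity.

2.~By (\ref{mean}) and Proposition \ref{P5} below, $\mathbb E\,Z(ik-\gamma_1/n)$ equals $N/n$ times its value for the LUE of size $n$, up to $o(\sqrt{Nk})$. Hence the dip is inherited from the unitary case.

3.~The Appendix proves (\ref{lim}), with $\gamma_1=\gamma_2=0$, for the three Gaussian ensembles.

4.~We do not treat other values of $\beta$, or times $k$ that tend to infinity with $N$. We have also not reduced the corrections in Theorem \ref{T2} to a single integral.
\end{remark}

Section \ref{S2} collects the properties of the Laguerre functions that we need. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S3}, and Theorem \ref{T3} and Corollary \ref{C1} in Section \ref{S4}.

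\section{Preliminaries}\label{S2}

We work in $L^2(\mathbb R_+,dx/x)$, with its norm $\|\cdot\|$ and the \emph{bilinear} pairing $\langle f,h\rangle=\int fh\,dx/x$. Transposes and integral kernels refer to this pairing, $f\otimes h$ is the operator $f\langle h,\cdot\rangle$, and $\{A,B\}=AB+BA$. Operators are identified with their matrices in the orthonormal basis
\[
\psi_j(x)=\Big(\frac{j!}{\Gamma(j+a+1)}\Big)^{1/2}x^{(a+1)/2}e^{-x/2}L_j^{(a)}(x),\qquad j\ge0 .
\]
Let $X$ be multiplication by $x$, and let
\[
D=x\frac d{dx},\qquad L=-x\frac{d^2}{dx^2}+\frac{a^2-1}{4x}+\frac x4,\qquad \ell_j=j+\frac{a+1}2 .
\]
The classical formulas for Laguerre polynomials read $L\psi_j=\ell_j\psi_j$ and
\begin{equation}\label{rec}
X\psi_j=2\ell_j\psi_j-c_{j+1}\psi_{j+1}-c_j\psi_{j-1},\qquad 2D\psi_j=c_{j+1}\psi_{j+1}-c_j\psi_{j-1}.
\end{equation}
In particular $D^T=-D$. For $g=e^{zX}$, differentiation gives
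\begin{equation}\label{com}
[D,g]=zXg,\qquad Lg=g(L-2zD-z^2X).
\end{equation}

For $j\le l$ and $\re z<1$ it is known \cite[\S6]{HT03} that
\[
\int_0^\infty L_j^{(a)}L_l^{(a)}x^ae^{(z-1)x}dx=\frac{\Gamma(l+a+1)}{j!\,(l-j)!}\frac{(-z)^{l-j}}{(1-z)^{j+l+a+1}}\,{}_2F_1(-j,-j-a;l-j+1;z^2).
\]
Written in terms of Jacobi polynomials, this says that (\ref{M}) is the matrix of $e^{zX}$.

\begin{proposition}\label{P1}
For $\re z<1$ and $j,l\ge0$,
\begin{align}
(1-z)c_{j+1}M_{j+1,l}&=(1+z)c_lM_{j,l-1}-z(\ell_j+\ell_l)M_{jl},\label{R1}\\
(1+z)c_jM_{j-1,l}&=(1-z)c_{l+1}M_{j,l+1}+z(\ell_j+\ell_l)M_{jl}.\label{R2}
\end{align}
\end{proposition}

\begin{proof}
By (\ref{rec}), $A=L-D-X/2$ satisfies $A\psi_j=c_j\psi_{j-1}$. By (\ref{com}), $[L,g]=-z\{D,g\}$, and so $[A,g]=-z\{D+X/2,g\}=z\{A-L,g\}$. The $(j,l)$ entry of this identity is (\ref{R1}). Interchanging $j$ and $l$ gives (\ref{R2}).
\end{proof}

Let $\mathcal S$ be the linear span of the functions $e^{zx}\psi_j$ with $\re z\le0$. It is stable under $X$, $D$, $P$ and these $e^{zX}$. By (\ref{M}) its elements have geometrically decaying coefficients, so their expansions also converge in $L^1(dx/x)$. Every trace below is a finite sum of pairings with elements of $\mathcal S$, which justifies the matrix manipulations.

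Let $\epsilon$ be the operator with kernel $\frac12\sgn(x-x')$, so that $D\epsilon=\epsilon D=1$ on $\mathcal S$. Let $\chi$ be the constant function $1$, and $\chi_j=\langle\chi,\psi_j\rangle$. Since $\langle\chi,D\psi_j\rangle=0$, we have $c_{j+1}\chi_{j+1}=c_j\chi_{j-1}$, and $\chi_j=0$ for odd $j$. Define $\tilde\chi_j=2/(c_j\chi_{j-1})$ for odd $j$ and $\tilde\chi_j=0$ for even $j$. Then (\ref{r}) becomes
\begin{equation}\label{rchi}
r_{ij}=\chi_i\tilde\chi_j+\tilde\chi_i\chi_j .
\end{equation}

\begin{proposition}\label{P2}
\textup{(i)} For $\beta=1,4$ we have $\bPi DR=\bPi$. For $\beta=1$, no other antisymmetric matrix supported on the indices $\ge n$ has this property.

\textup{(ii)} $R-\epsilon\bPi$ is a sum of at most three terms of the form $\pm B\chi\otimes Q\tilde\chi$ or $\pm Q\tilde\chi\otimes B\chi$, where $B\in\{P,Q\}$.

\textup{(iii)} Uniformly for $a\ge a_0>-1$,
\[
|\chi_j|+|\tilde\chi_j|\lesssim c_{j+1}^{-1/2},\qquad |R_{ij}|+|\epsilon_{ij}|\lesssim(c_{i+1}c_{j+1})^{-1/2}.
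\]
\end{proposition}

\begin{proof}
(i) The equation to be checked is $c_iR_{i-1,j}-c_{i+1}R_{i+1,j}=2\delta_{ij}$, for $i,j$ in the range of $\bPi$. It follows directly from (\ref{r}). For $\beta=1$ this recurrence determines each column from its entry in row $n$. Antisymmetry gives $R_{nn}=0$, which fixes column $n$, then row $n$, and then every column.

(ii) The same argument with $n=0$ shows that $\epsilon_{ij}=\chi_i\tilde\chi_j$ for $i<j$. Hence $P\epsilon Q=P\chi\otimes Q\tilde\chi$ and $Q\epsilon P=-Q\tilde\chi\otimes P\chi$. By (\ref{rchi}), $R=\bPi\epsilon\bPi$ for even $n$, while $R=Q\epsilon Q+Q\tilde\chi\otimes Q\chi-Q\chi\otimes Q\tilde\chi$ for odd $n$.

(iii) The quantity $r_{ij}^2c_{i+1}c_j/4$ is the product of $c_l^2/(c_{l-1}c_{l+1})$ over $l=i+2,i+4,\dots,j-1$. Each factor lies between $1$ and $1+O(l^{-2})$, so $r_{ij}^2\asymp(c_{i+1}c_j)^{-1}$. Also $\chi_0^2=2\sqrt\pi\,\Gamma(\ell_0)/\Gamma(\ell_0+\frac12)\asymp1/c_1$. Now use $\tilde\chi_j=r_{0j}/\chi_0$ for odd $j$, and $\chi_j=\chi_0r_{j,j+1}/r_{0,j+1}$ for even $j$.
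\end{proof}

Put $\eta=R\psi_q$ and $S=1-DR$. By (\ref{rec}), $\Pi D\bPi=-\kappa\,\psi_p\otimes\psi_q$. Proposition \ref{P2}(i) and $R_{qq}=0$ therefore give, in turn,
\begin{equation}\label{S}
S=\Pi-\kappa\,\psi_p\otimes\eta,\qquad D\eta=\psi_q,\qquad SD=D-DRD=\Pi D\Pi .
\end{equation}
The first of these is a form of the known rank one relation between the kernels for $\beta=1,4$ and for $\beta=2$ \cite{Wi99,AFNM00}.

\section{Calculation of the covariances}\label{S3}

From now on $g_i=e^{z_iX}$ and $\partial_i=\partial/\partial z_i$.

\subsection{Proof of Theorem \ref{T1}}
The LUE is determinantal with kernel $P$ \cite[Ch.~5]{Fo10}. Hence
\begin{equation}\label{C2}
C_N^{(2)}=\Tr(Pg_1Qg_2)=\sum_{j<N}M_{jj}(z_1+z_2)-F_N,\qquad F_N=\sum_{j,l<N}M_{jl}(z_1)M_{jl}(z_2).
\end{equation}
Put $\Delta_N=(\partial_1-\partial_2)F_N$. Then $\frac d{ds}C_N^{(2)}(z-s,s)=\Delta_N(z-s,s)$ and $C_N^{(2)}(z,0)=0$. So it suffices to prove that $\Delta_N=H_N$, which we do by a recurrence in $N$.

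By (\ref{rec}), $M_{jl}'=2\ell_jM_{jl}-c_{j+1}M_{j+1,l}-c_jM_{j-1,l}$. The sum over $j$ in $\Delta_N$ therefore telescopes:
\begin{equation}\label{tel}
\Delta_N=c_N\sum_{l<N}\big(M_{N-1,l}(z_1)M_{Nl}(z_2)-M_{Nl}(z_1)M_{N-1,l}(z_2)\big).
\end{equation}
Write $f_l=M_{Nl}(z_1)$, $h_l=M_{Nl}(z_2)$ and
\[
\Sigma=\sum_{l=1}^Nc_l\big((1-z_1)(1+z_2)f_lh_{l-1}-(1+z_1)(1-z_2)f_{l-1}h_l\big).
\]
Use (\ref{R1}) to eliminate row $N+1$ from the formula (\ref{tel}) for $\Delta_{N+1}$, and (\ref{R2}) to eliminate row $N-1$ from that for $\Delta_N$. This gives
\begin{align*}
(1-z_1)(1-z_2)\Delta_{N+1}&=\Sigma+(z_1-z_2)\sum_{l\le N}(\ell_N+\ell_l)f_lh_l,\\
(1+z_1)(1+z_2)\Delta_N&=\Sigma+(z_1-z_2)\sum_{l<N}(\ell_N+\ell_l)f_lh_l .
\end{align*}
On subtracting, only one term survives:
\[
(1-z_1)(1-z_2)\Delta_{N+1}-(1+z_1)(1+z_2)\Delta_N=(z_1-z_2)(2N+a+1)M_{NN}(z_1)M_{NN}(z_2).
\]
By (\ref{M}), $M_{NN}(z)=(1+z)^N(1-z)^{-N-a-1}P_N^{(0,a)}(2u-1)$ with $u=1/(1-z^2)$. So $H_N$ satisfies the same recurrence. As $\Delta_0=H_0=0$, the theorem follows. \qed

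\subsection{A trace formula for $\beta=1$ and $4$}
As in \cite{TW98}, we start from de Bruijn's Pfaffian formulas \cite{dB55}. In the present notation the two symmetry classes, and both parities of $N$, lead to the same expression.

\begin{proposition}\label{P3}
For $\beta=1,4$ and $\re z_i\le0$,
\begin{align}
\beta C_N^{(\beta)}(z_1,z_2)&=\Tr\big(Sg_1(1-S)g_2\big)+\Tr(\Pi D\Pi g_1Rg_2),\label{tr}\\
\mathbb E\,Z(z)&=\frac Nn\Big(\Tr(Pe^{zX})-\frac{c_n}2\mu(z)\Big).\label{mean}
\end{align}
\end{proposition}

\begin{proof}
Let $f=\exp(t_1g_1+t_2g_2)$. The mean and covariance are the first and the mixed second derivatives of $\log\mathbb E\prod_lf(\lambda_l)$ at $t_1=t_2=0$. We use $\log\Pf=\frac12\log\det$, and combine terms that are transposes of each other.

For $\beta=4$, the eigenvalue density with respect to $\prod_l d\lambda_l/\lambda_l$ is proportional to the $n\times n$ determinant $\det[\psi_j(\lambda_l),D\psi_j(\lambda_l)]$. So $\mathbb E\prod_l f(\lambda_l)\propto\Pf(P\{D,f\}P)$. Since $R$ inverts $PDP$, the mean is $\frac12\Tr(DRg_1)$, and
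\[
4C_N^{(4)}=2\Tr(DRg_1g_2)-\Tr(DRg_1DRg_2)-\Tr(DRDg_1Rg_2).
\]
Insert $DRD=D-\Pi D\Pi$. By antisymmetry $\Tr(Xg_1Rg_2)=0$, so (\ref{com}) gives $\Tr(Dg_1Rg_2)=\Tr(DRg_1g_2)$. This proves (\ref{tr}), and (\ref{mean}) follows from (\ref{S}).

For $\beta=1$, the density is proportional to $|\det[\psi_j(\lambda_l)]|$, and $\mathbb E\prod_l f(\lambda_l)\propto\Pf(Pf\epsilon fP)$. For odd $N$ this requires one extra basis vector $\psi_*$, with
\[
\epsilon_{j*}=-\epsilon_{*j}=\chi_j,\qquad \epsilon_{**}=0,\qquad P\psi_*=\psi_*,\qquad g_i\psi_*=0 .
\]
At $f=1$ the Pfaffian is a normalisation constant, so $P\epsilon P$ has an inverse $J$ on the range of $P$. Put $S'=J\epsilon$ and $R'=\epsilon-\epsilon J\epsilon$. The mean is $\Tr(S'g_1)$, and
\begin{align*}
C_N^{(1)}&=\tfrac12\Tr\big(J\{g_1,\{g_2,\epsilon\}\}\big)-\tfrac12\Tr\big(J\{g_1,\epsilon\}J\{g_2,\epsilon\}\big)\\
&=\Tr\big(S'g_1(1-S')g_2\big)+\Tr(Jg_1R'g_2).
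\end{align*}
Only the blocks of $J,S',R'$ on the original space enter here, so we now discard $\psi_*$. From $D\epsilon=\epsilon D=1$ and $D\chi=0$ we get $DR'=1-S'$ and $S'D=J$. Also $R'$ is antisymmetric, $R'P=0$ and $QS'=0$. By the uniqueness in Proposition \ref{P2}(i), $R'=R$. Hence $S'=S$, and $J=\Pi D\Pi$ by (\ref{S}).
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Write $U_{12}=U(z_1,z_2)$, $U_{21}=U(z_2,z_1)$, and similarly for $V$. Let
\[
W(z_1,z_2)=\Tr(\Pi g_1Rg_2).
\]
By (\ref{C2}), $\Tr(\Pi g_1\bPi g_2)=C_n^{(2)}$. So (\ref{S}) gives
\begin{equation}\label{t1}
\Tr\big(Sg_1(1-S)g_2\big)=C_n^{(2)}+\kappa(U_{12}+U_{21})-\kappa\mu(z_1+z_2)-\kappa^2\mu(z_1)\mu(z_2).
\end{equation}
Next, $\Pi D\Pi=\Pi D+\kappa\psi_p\otimes\psi_q$ and $Dg_1R=g_1(1-S)+z_1Xg_1R$. Therefore
\begin{equation}\label{t2}
\Tr(\Pi D\Pi g_1Rg_2)=C_n^{(2)}+\kappa U_{12}-\kappa V_{21}+z_1\partial_1W .
\end{equation}

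Two linear relations determine $\partial_1W$. Transposition shows that the left side of (\ref{t2}) is symmetric in $z_1,z_2$, and that $W$ is antisymmetric. Hence
\[
(z_1\partial_1+z_2\partial_2)W=\kappa(U_{21}-U_{12}+V_{21}-V_{12}).
\]
Since $[\Pi,X]=c_n(\psi_q\otimes\psi_p-\psi_p\otimes\psi_q)$, we also have
\[
(\partial_1-\partial_2)W=\Tr([\Pi,X]g_1Rg_2)=2\sigma\kappa(V_{12}+V_{21}).
\]
Adding $z_2$ times the second relation to the first gives $(z_1+z_2)\partial_1W$. Substitute the result in (\ref{t2}) and add (\ref{t1}). By (\ref{tr}), this is the stated formula. \qed

\section{Scaled limits}\label{S4}

In this section $z_1=ik-\gamma_1/n$ and $z_2=-ik-\gamma_2/n$. By passing to subsequences we may assume that $k\to k_*\in[0,\infty)$. With $\tau=k_*/(2\pi\rho(y))$, we will prove
\begin{align}
\frac{C_n^{(2)}}{nk}&\to\frac1{2\pi}\int_{y_-}^{y_+}e^{-\gamma y}\min(1,1/\tau)\,dy,\label{g1}\\
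\frac{\beta C_N^{(\beta)}-2C_n^{(2)}}{nk}&\to-\frac1{2\pi}\int_{y_-}^{y_+}e^{-\gamma y}\log\frac{|2\tau+\sigma|}{\max(1,2\tau-1)}\,dy\qquad(\beta=1,4).\label{g2}
\end{align}
The set of $y$ where $|2\tau-1|<\varepsilon$ has measure $O(\varepsilon^{1/2})$, uniformly for bounded $k_*$. So both right sides are continuous in $k_*$, and these limits imply Theorem \ref{T3}.

We use the following standard fact \cite[Ch.~VIII, \S1]{Ka76}.
\begin{itemize}
\item[$(*)$] Let $Y_n,Y$ be self-adjoint, and suppose $Y_nf\to Yf$ for all $f$ in a core of $Y$. Then $F(Y_n)\to F(Y)$ strongly, for every bounded $F$ that is continuous off a finite set containing no eigenvalue of $Y$.
\end{itemize}

\subsection{The unitary ensemble}\label{S4.1}
Let $\sD=-iD$, which is self-adjoint, and let $P_\pm=e^{\pm ikX}Pe^{\mp ikX}$. By (\ref{com}), $e^{ikX}\sD e^{-ikX}=\sD-kX$, and $P_\pm$ is the projection onto the negative spectrum of
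\begin{equation}\label{Lk}
e^{\pm ikX}(L-\ell_n)e^{\mp ikX}=L-\ell_n\mp2k\sD+k^2X .
\end{equation}

Near the index $n$ the matrices (\ref{rec}) have almost constant coefficients, a fact used for global linear statistics in \cite{BD17}. Identify $\psi_{n+r}$ with $e^{ir\theta}\in L^2(d\theta/2\pi)$, and extend operators by zero to $r<-n$. On trigonometric polynomials, $(L-\ell_n)/(nk)\to0$ and
\[
X/n\to y(\theta)=2+\alpha-2\sqrt{1+\alpha}\cos\theta,\qquad \sD/n\to d(\theta)=\sqrt{1+\alpha}\,\sin\theta .
\]
Put $\xi=d/y$. Then $\xi=\pm\pi\rho(y)$ for $\pm\theta\in(0,\pi)$. Applying $(*)$ to (\ref{Lk}) divided by $nk$ gives the strong limits
\begin{equation}\label{Pk}
P_\pm\to\one_{\pm\xi>k_*/2}.
\end{equation}
Likewise $e^{-\gamma_iX/n}\to e^{-\gamma_iy}$.

For any $B$ we have $\Tr([X,P]B)=c_n(B_{n,n-1}-B_{n-1,n})$. Suppose that $B$ tends strongly to multiplication by $b$, and let $b_\pm(y)$ be the values of $b$ at $\xi=\pm\pi\rho(y)$. Since $y'=2d$,
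\begin{equation}\label{bd}
\frac1n\Tr([X,P]B)\to\frac1{2\pi i}\int_{-\pi}^\pi b\,y'\,d\theta=\frac1{2\pi i}\int_{y_-}^{y_+}(b_+-b_-)\,dy .
\end{equation}

By (\ref{C2}), $\frac{d}{dk}C_n^{(2)}=i\Tr([X,P]g_1Pg_2)$, which has modulus at most $2c_n$. Evaluate it at $tk$, for fixed $t\in(0,1]$, and divide by $n$. By (\ref{Pk}) and (\ref{bd}) the limit is $\frac1{2\pi}\int e^{-\gamma y}\one_{t\tau<1}\,dy$. At $k=0$ the functions $g_i$ have Lipschitz constant $O(1/n)$, so in terms of the Hilbert--Schmidt norm
\[
|C_n^{(2)}|=\tfrac12\big|\Tr([g_1,P][g_2,P])\big|\lesssim n^{-2}\|[X,P]\|_{\rm HS}^2=O(1).
\]
Integrating over $t$ proves (\ref{g1}), by dominated convergence.

\subsection{The terms $\mu$, $U$ and $V$}\label{S4.2}
Put $T=n\min(k,1)$, so that $T\to\infty$, and put $\Omega=(T\log T)^{1/2}$. Let $\Lambda$ be the diagonal matrix with entries $\Lambda_j=1+|j-n|/T$. For each fixed integer $m\ge0$,
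\begin{equation}\label{sob}
\|\Lambda^mXf\|+\|\Lambda^mDf\|\lesssim n\|\Lambda^{m+1}f\|,\qquad \|\Lambda^mg_if\|\lesssim\|\Lambda^mf\| .
\end{equation}
The first bound follows from (\ref{rec}). The second follows from (\ref{com}), because $|g_i|\le1$ and $(L-\ell_n-2z_iD-z_i^2X)/T$ is tridiagonal with entries $O(\Lambda_j)$ in row $j$. Both bounds also hold for $\hat\Lambda$, defined like $\Lambda$ with $n$ in place of $T$.

Since $c_j\gtrsim\min(j,n)$, we have $\sum_jc_{j+1}^{-1}\Lambda_j^{-2}\lesssim T/n+(T/n)^2\log n\lesssim\Omega^2/n$. Proposition \ref{P2}(iii) and the Cauchy--Schwarz inequality then give, for $B\in\{P,Q\}$,
\begin{equation}\label{star}
\begin{gathered}
|\langle f,B\chi\rangle|+|\langle f,B\tilde\chi\rangle|+n^{1/2}|\langle f,\eta\rangle|\lesssim n^{-1/2}\Omega\,\|\Lambda f\|,\\
|\langle f,Rh\rangle|+|\langle f,\epsilon h\rangle|\lesssim n^{-1}\Omega^2\,\|\Lambda f\|\,\|\Lambda h\| .
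\end{gathered}
\end{equation}
For $\mu(z_i)$ and $V$ these bounds just fail to suffice. We gain a power of $T$ by integrating by parts, using the following decomposition.

\begin{proposition}\label{P4}
Let $g\in\{1,g_1,g_2\}$, $m\in\{n-1,n\}$ and $n^{-1/3}\le\delta\le1$. There are $f,\tilde f\in\mathcal S$ with
\[
g\psi_m=n^{-1}Df+\tilde f,\qquad \|f\|\lesssim\delta^{-1},\qquad\|\tilde f\|\lesssim\delta^{1/4}.
\]
For $\delta=T^{-1/3}$, moreover, $\|\Lambda f\|\lesssim T^{1/3}$ and $\|\Lambda\tilde f\|\lesssim T^{-1/12}$.
\end{proposition}

\begin{proof}
Write $g=e^{zX}$ and $t={\rm Im}\,z$, and let
\[
b(\theta)=n^{-1}\big(c_n\sin\theta+t(2\ell_n-2c_n\cos\theta)\big).
\]
The matrix $n^{-1}(D+zX)$ differs from multiplication by $ib$ by a tridiagonal matrix with entries $O((1+|r|)/n)$ in row $n+r$. The function $b$ is a constant plus a sinusoid of amplitude $\asymp1$, so $\{|b|<\varepsilon\}$ has measure $O(\varepsilon^{1/2})$. Consequently $w=e^{i(m-n)\theta}/(ib+\delta)$ satisfies
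\[
\|w\|\le\delta^{-1},\qquad\|w'\|\lesssim\delta^{-2},\qquad\|\delta w\|\lesssim\delta^{1/4}.
\]
Let $v$ be the part of $w$ with Fourier modes $|r|<\delta^{-3}$. Then $\|w-v\|\le\delta^3\|w'\|\lesssim\delta$. Since $\psi_m=ibw+\delta w$, the vector $\tilde v=\psi_m-n^{-1}(D+zX)v$ has norm $O(\delta^{1/4}+\delta+n^{-1}\delta^{-2})=O(\delta^{1/4})$. Take $f=gv$ and $\tilde f=g\tilde v$, and use (\ref{com}). For $\delta=T^{-1/3}$, $\Lambda$ is bounded on the supports of $v$ and $\tilde v$, so (\ref{sob}) gives the last claim.
\end{proof}

\begin{proposition}\label{P5}
We have $\kappa\mu(z_i)=o(T^{1/2})$, and each of $\kappa\mu(z_1+z_2)$, $\kappa U_{12}$, $\kappa U_{21}$, $\kappa V_{12}$, $\kappa V_{21}$ is $o(T)$. Hence
\begin{equation}\label{red}
\beta C_N^{(\beta)}-2C_n^{(2)}=z_1\partial_1W+o(nk).
\end{equation}
\end{proposition}

\begin{proof}
The quantities $\mu(z_1+z_2)$, $U_{12}$, $U_{21}$ have the form $\langle w,\eta\rangle$ with $\|\Lambda w\|=O(1)$. They are $O(\Omega/n)$ by (\ref{star}). For the others use Proposition \ref{P4} with $\delta=T^{-1/3}$. Decomposing $g_i\psi_p$ and using $D\eta=\psi_q$,
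\[
n|\mu(z_i)|=n|\langle g_i\psi_p,\eta\rangle|\le\|f\|+n|\langle\tilde f,\eta\rangle|\lesssim T^{1/3}+T^{-1/12}\Omega .
\]
Now decompose $g_2\psi_q$. The transpose of (\ref{S}) gives $RD=\bPi+\kappa\,\eta\otimes\psi_p$, so
\[
n|V_{12}|\le|\langle g_1\psi_p,RDf\rangle|+n|\langle g_1\psi_p,R\tilde f\rangle|\lesssim T^{1/3}\Omega+T^{-1/12}\Omega^2 .
\]
The same holds for $V_{21}$. Finally (\ref{red}) follows from (\ref{tr}), (\ref{t1}) and (\ref{t2}).
\end{proof}

We record two more estimates of the same kind. Let $\Theta=\epsilon+\frac12\chi\otimes\chi$, which has kernel $\one_{x>x'}$. Then $\Theta D=1=-\Theta^TD$ on $\mathcal S$. Also, for $B\in\{P,Q\}$, $\|DB\chi\|=\|[D,B]\chi\|\lesssim n^{1/2}$. Let $g,m$ be as in Proposition \ref{P4}, and let $\|\Lambda w\|=O(1)$. Decomposing $g\psi_m$ and using (\ref{star}) gives
\begin{align}
|\langle w,\Theta g\psi_m\rangle|+|\langle w,\Theta^Tg\psi_m\rangle|&\lesssim n^{-1}(T^{1/3}+T^{-1/12}\Omega^2)=o(1),\label{e1}\\
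|\langle w,Q\tilde\chi\rangle\langle g\psi_m,B\chi\rangle|&\lesssim n^{-1}(T^{1/3}\Omega+T^{-1/12}\Omega^2)=o(1).\label{e2}
\end{align}

\subsection{The logarithmic term and proof of Theorem \ref{T3}}\label{S4.3}
Let $G=g_2Pg_1$. Then $\partial_1W=\sigma\Tr(XRG)$; for $\beta=4$ this uses $\Tr(Xg_1Rg_2)=0$. We first replace $R$ by $\epsilon\bPi$.

\begin{proposition}\label{P6}
We have $\Tr(XRG)=\Tr(X\epsilon\bPi G)+o(n)$.
\end{proposition}

\begin{proof}
By Proposition \ref{P2}(ii) we must show that $\langle Q\tilde\chi,GXB\chi\rangle$ and $\langle Q\tilde\chi,XG^TB\chi\rangle$ are $o(n)$. In the second, $X$ may be moved past $G^T$, by (\ref{e2}) and $[X,G^T]=g_1[X,P]g_2$. Let $G'$ be $G$ or $G^T$. From (\ref{sob}) and Proposition \ref{P2}(iii),
\[
\|\hat\Lambda^2G'\hat\Lambda^2\|=O(1),\qquad\|\hat\Lambda^{-1}Q\tilde\chi\|=O(1),\qquad\|[X,B]\chi\|=O(n^{1/2}).
\]
So $X$ may also be moved past $B$. As $X\chi/n$ is the function $y=x/n$, it remains to show that $\langle Q\tilde\chi,G'By\rangle\to0$.

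Fix $t>0$. The part $y\one_{y>t}$ contributes at most $t^{-1}\|(X/n)^2BG'^TQ\tilde\chi\|=O(1/t)$. The part $\varphi=y\one_{y\le t}$ contributes at most a constant times
\[
\|\hat\Lambda QG'B\varphi\|\le\|\hat\Lambda^2G'B\varphi\|^{1/2}\,\|QG'B\varphi\|^{1/2}.
\]
To estimate this, regard all operators as acting on $L^2(dy/y)$, where $\varphi$ is a fixed vector. On $C_c^\infty(0,\infty)$ we have $\sD/n\to0$, and (\ref{Lk}) divided by $n$ tends to multiplication by
\[
\frac{(y-y_-)(y-y_+)}{4y}+k_*^2y .
\]
By $(*)$, $P$ tends strongly to the indicator function of $(y_-,y_+)$, and $P_\pm$ to that of a subset of this interval. Hence $QG'B\to0$ strongly. Let $n\to\infty$, and then $t\to\infty$.
\end{proof}

The singular operator $\epsilon$ can now be traded for a logarithm. Put
\[
Y=[X,\bPi G]=-\sigma[X,P]G+\bPi g_2[X,P]g_1 .
\]
Its kernel vanishes on the diagonal, so $\Tr Y=0$. With $s=\log(x/x')$,
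\[
\Tr(X\epsilon\bPi G)=-\iint\frac{x}{2|x-x'|}\,Y(x',x)\,\frac{dx\,dx'}{xx'},\qquad \frac x{2|x-x'|}=\frac1{2(e^{|s|}-1)}+\frac12\one_{s>0}.
\]
The operator $Y/c_n$ is a sum of four rank one terms. In each, one factor is $\psi_m$ or $g_1\psi_m$, and the other is a vector $w$ with $\|\Lambda w\|=O(1)$. So the step function contributes $-\frac12\Tr(\Theta Y)=o(n)$, by (\ref{e1}). For the other part note that $\int Y(xe^{-s},x)\,dx/x=\Tr(Ye^{-is\sD})$. Using $\Tr Y=0$, this part equals $\Tr(Yh(\sD))$, where
\[
h(\lambda)=\int_0^\infty\frac{1-\cos\lambda s}{e^s-1}\,ds=\re\frac{\Gamma'(1+i\lambda)}{\Gamma(1+i\lambda)}-\Gamma'(1).
\]
The function $h$ is even and continuous, and $h(\lambda)-\log|\lambda|$ has a finite limit at infinity. We may replace $h$ by $h_n=h-h(n)$, again because $\Tr Y=0$. Thus
\begin{equation}\label{log}
\sigma\,\partial_1W=\Tr\Big([X,P]\big(-\sigma Gh_n(\sD)+g_1h_n(\sD)\bPi g_2\big)\Big)+o(n).
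\end{equation}

In (\ref{log}) the operator $h_n(\sD)=h_n(\sD)^T$ always stands next to a vector $g\psi_m$ as in Proposition \ref{P4}. Taking $\delta=\varepsilon^{1/3}$ there gives
\[
\|\one_{|\sD|\le\varepsilon n}\,g\psi_m\|\lesssim\varepsilon/\delta+\delta^{1/4}\lesssim\varepsilon^{1/12},\qquad 1/n\le\varepsilon\le1 .
\]
Also $\|\sD g\psi_m\|\lesssim n$, and $|h_n(\lambda)|\lesssim1+|\log((1+|\lambda|)/n)|$. Summing over dyadic ranges of $|\lambda|/n$, we find that the parts of $h_n(\sD)g\psi_m$ with $|\sD|/n\le\varepsilon$ or $|\sD|/n\ge1/\varepsilon$ have norm $O(\varepsilon^{1/13})$, uniformly for $n\ge1/\varepsilon$. In the remaining range, $h_n(\lambda)-\log|\lambda/n|\to0$ uniformly.

We may therefore replace $h_n(\lambda)$ by $\log|\lambda/n|$ cut off to this range, apply $(*)$, (\ref{Pk}) and (\ref{bd}), and then let $\varepsilon\to0$. The result is (\ref{bd}) with the integrable symbol
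\[
b=e^{-\gamma y}\Big(-\sigma\one_{\xi<-k_*/2}\log|y\xi|+\one_{\sigma(\xi-k_*/2)<0}\log|y(\xi-k_*)|\Big).
\]
Setting $\xi=\pm\pi\rho$ and $k_*=2\pi\rho\tau$, the values of $e^{\gamma y}(b_+-b_-)$ are
\[
\begin{array}{c|cc}
&\tau<1&\tau>1\\ \hline
\sigma=+1&-\log(2\tau+1)&\log(2\tau-1)-\log(2\tau+1)\\
\sigma=-1&\log|2\tau-1|&0
\end{array}
\]
Since $z_1/k\to i$, we obtain $z_1\partial_1W/(nk)\to\frac\sigma{2\pi}\int(b_+-b_-)\,dy$. With (\ref{red}) this is (\ref{g2}), and Theorem \ref{T3} is proved. \qed

\subsection{Proof of Corollary \ref{C1}}
Take $\alpha=\gamma_1=\gamma_2=0$ in (\ref{lim}), and put $r=2\pi\rho(y)$, so that $y=4/(1+r^2)$. For $\beta=2$ the integral equals $\frac2\pi\arctan k$. For the logarithmic terms, integration by parts gives
\[
\int_0^4\log\frac{2k+r}{\max(r,2k-r)}\,dy=\int_0^\infty\frac4{1+r^2}\Big(\frac1{2k+r}+\frac{\one_{r<k}}{2k-r}-\frac{\one_{r>k}}r\Big)dr .
\]
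By partial fractions this equals
\[
\frac{4k}{1+4k^2}\Big(\pi+2\arctan k-2k\log(1+k^{-2})\Big).
\]
Multiplying by $k/2\pi$ gives $2S_\infty^{(2)}-S_\infty^{(1)}$, and hence the first formula. Similarly,
\[
2S_\infty^{(4)}-S_\infty^{(1)}=\frac k{2\pi}\int_0^4\log\frac{2k+r}{|2k-r|}\,dy=\frac k{2\pi}\,{\rm p.v.}\!\int_0^\infty\frac{16k\,dr}{(1+r^2)(4k^2-r^2)}=\frac{4k^2}{1+4k^2},
\]
which is the second. \qed

\appendix
\section{The Gaussian ensembles}

Replace (\ref{w}) by the weights $w_1=e^{-x^2/4n}$ and $w_2=w_4=e^{-x^2/2n}$ on $\mathbb R$. For $\beta=2$ the following result is due to Br\'ezin and Hikami \cite{BH97}; see also \cite{Fo21a}.

\begin{theorem}
Let $\beta\in\{1,2,4\}$ and $\rho(y)=\sqrt{4-y^2}/2\pi$. If $k>0$ is bounded and $Nk\to\infty$, then
\[
S_N^{(\beta)}(k)=N\int_{-2}^2\rho(y)\,s_\beta\Big(\frac k{2\pi\rho(y)}\Big)\,dy+o(Nk).
\]
\end{theorem}

\begin{proof}
Work in $L^2(\mathbb R,dx/n)$, with $z$ purely imaginary throughout. Let $\psi_j$ be the orthonormal Hermite functions for $e^{-x^2/2n}$, with leading coefficient of sign $(-1)^j$. Put
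\[
D=n\frac d{dx},\qquad L=-n\frac{d^2}{dx^2}+\frac{x^2}{4n},\qquad \ell_j=j+\frac12,\qquad c_j=\sqrt{nj}.
\]
Then (\ref{rec}) holds without the term $2\ell_j\psi_j$, and (\ref{com}) holds with the scalar $n$ in place of $X$.

Propositions \ref{P2} and \ref{P3} use only the recurrence for $D$, the estimates $1\le c_l^2/(c_{l-1}c_{l+1})\le1+O(l^{-2})$ and $\chi_0^2\asymp1/c_1$, and the fact that $[D,g]$ is a multiplication operator. All of these remain true. So (\ref{t1}) and (\ref{t2}) hold with $nW$ in place of $\partial_1W$. The proofs of (\ref{g1}) and (\ref{g2}) then go through with the following changes.

In \S\ref{S4.1}, the term $k^2X$ in (\ref{Lk}) becomes $k^2n$, and $e^{ikX}\sD e^{-ikX}=\sD-kn$. We have $y=-2\cos\theta$, and we take $\xi=d=\sin\theta$. Again $\xi=\pm\pi\rho(y)$ and $y'=2d$, so (\ref{Pk}) and (\ref{bd}) are unchanged.

In \S\ref{S4.2}, the bounds $\min(j,n)\lesssim c_j\lesssim n+j$ and $|c_j-c_n|\lesssim|j-n|$ still hold. In Proposition \ref{P4} use $D+zn$ and $b=\sin\theta+t$.

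In Proposition \ref{P6} there is no factor $X$ to move. The function $y$ is replaced by $1$, and is split at $|y|=t$. The limiting multiplication operator is $y^2/4-1+k_*^2$.

In the rest of \S\ref{S4.3}, take $s=(x-x')/n$. The kernel $x/(2|x-x'|)$ becomes
\[
\frac1{2|s|}=\frac1{2(e^{|s|}-1)}+\vartheta(s),\qquad \vartheta\in L^2(\mathbb R),\quad\vartheta'\in L^1(\mathbb R).
\]
The term $\vartheta$ takes the place of the step function. By Proposition \ref{P4} and Young's inequality,
\[
\|\vartheta*g\psi_m\|\lesssim n^{-1}\|f\|+\|\tilde f\|_{L^1}\lesssim n^{-1}\|f\|+\|(1+|X|/n)\tilde f\|=o(1),
\]
so this term contributes $o(n)$. Finally, the symbol $b$ loses the factors $y$ inside its logarithms. They cancel from $b_+-b_-$ in any case, so (\ref{g2}) follows as before.
\end{proof}

\end{document}
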